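# Statistics of artifactual log-periodicity in cumulative data: Frequency and height of the highest Lomb peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cumulating and de-trending a pure power law sequence of events produces oscillations that look log-periodic. *Huang et al.* [2000a] identified this artifact and proposed that its dominant log frequency $\omega$ has a density decaying as $\omega^{-2}$. We derive the statistics of the highest Lomb peak and show that its frequency has no power law tail. Let $F$ be the number of cycles at the peak and $G$ the fraction of the variance that it explains. For a known Omori exponent $p=1$ and whole numbers of cycles, we obtain the exact large-sample joint law of $F$ and $G$. For any $p$, a fitted trend, and a discrete or continuous frequency scan, we prove that $\ln P(F>k)\sim-\kappa k^{2/3}$ and $\ln P(F>k,G>g)\sim-\pi k\sqrt\lambda$. The constant $\kappa$ is determined by a stationary Gaussian process, and $\lambda$ by an elementary equation. Neither depends on how the trend is fitted. The two laws hold for catalogs of $N$ events when $k\ll N^{3/8}$ and $k\ll N^{1/3}$, respectively.

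## 1. Introduction

A system that is invariant only under a discrete set of magnifications displays power laws modulated periodically in the logarithm of the scale [*Sornette*, 1998]. Such modulations have been sought in rupture, seismicity, and finance. The usual procedure fits a power law to a cumulative quantity and locates the highest peak in the Lomb periodogram of the residual.

Noise alone produces such peaks. *Nelson and Kang* [1981] showed that a de-trended random walk has a pseudo-periodic mean autocorrelation, and they sampled its spectral peak numerically. *Huang et al.* [2000a] found the corresponding artifact for Omori's law of aftershocks. They predicted an amplitude proportional to $N^{-1/2}$, a most probable frequency of about 1.5 cycles per record, and higher frequencies when $p\neq1$. They also took the $\omega^{-2}$ decay of the mean spectrum as the density of the peak frequency, and found this compatible with 1000 synthetic catalogs.

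Later work has followed two lines. *Huang et al.* [2000b] and *Zhou and Sornette* [2002] estimated the joint distribution of peak frequency and height by simulation. *Bothmer* [2003] and *Krapf et al.* [2018] obtained exact laws for the spectral power of cumulative noise at one prescribed frequency, and Bothmer treated the search over frequencies by simulation. To our knowledge, the law of the highest peak has not been derived. Thresholds on the number of oscillations, justified by reference to *Huang et al.* [2000a], nevertheless remain in use [*Shu and Zhu*, 2020].

Our two main results concern the number of cycles $F$ at the highest peak and the fraction $G$ of the variance that it explains. As $k\to\infty$,

$$\ln P(F>k)\sim-\kappa\,k^{2/3},\tag{1}$$

$$\ln P(F>k,\ G>g)\sim-\pi k\sqrt{\lambda(g)}.\tag{2}$$

An $\omega^{-2}$ density would instead give $P(F>k)\propto1/k$.

The exponent $2/3$ results from a compromise. The spectral amplitude at frequency $f$ is typically $1/f$. For a peak of amplitude $1/L$ at frequency $k$ to be the highest, about $L$ low frequencies must be unusually weak, which has probability about $e^{-AL}$ for some constant $A$. The peak itself has probability about $e^{-k^2/L^2}$. The product is largest for $L\propto k^{2/3}$. A proof must control the correlations created by oversampling, by the ends of the record, and by the fit.

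Section 2 defines the statistics. Section 3 solves the simplest case exactly. Sections 4 and 5 prove (1) and (2) in the large-sample limit, and section 6 extends them to finite catalogs. Section 7 discusses the consequences and limits of the results.

## 2. Cumulative Residuals and Their Lomb Periodogram

### 2.1. Null Hypothesis

Draw $N$ independent times from Omori's law $t^{-p}$ on $[t_0,t_u]$, and put $u=\ln(t_u/t_0)$. The variable $x=u^{-1}\ln(t/t_0)\in[0,1]$ has density

$$q(x)=\frac{\theta e^{\theta x}}{e^\theta-1},\qquad\theta=(1-p)u,\tag{3}$$

with $q=1$ for $p=1$. We need only that $q$ be positive and $C^2$, so the modified law $(t+c)^{-p}$ is included. Let $\Phi$ be the cumulative distribution of $x$, let $\Phi_N$ be the empirical one, and set $\Delta=\Phi_N-\Phi$.

Let $y$ be $\sqrt N$ times the difference between $\Phi_N$ and the fitted curve, with its sample mean removed. The Lomb method projects $y$ onto $\cos2\pi fx$ and $\sin2\pi fx$ in the norm $\|y\|_N^2=N^{-1}\sum_ny(x_n)^2$. Here $f$ counts cycles per record, so $\omega=2\pi f/u$. Call the squared norm of the projection $\Pi_N(f)$. The normalized Lomb power [*Press et al.*, 1992] is $(N-1)/2$ times $R_N(f)=\Pi_N(f)/\|y\|_N^2$.

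We scan the points of $\Lambda$ in $[f_0,N/2]$. The cutoff $f_0>0$ is fixed, and $\Lambda$ is either the real line or a grid $\mathbb Z/m$ with integer oversampling factor $m$. The maximum of $R_N$ has position $F_N$ and value $G_N$. Ties may be broken in any way.

### 2.2. De-trending

We call a fit *regular* if, whenever $\|\Delta\|_\infty$ is below some fixed constant,

$$\|y-\sqrt N\,\mathcal T\Delta\|_\infty\le C\sqrt N\left(\|\Delta\|_\infty^2+N^{-1}\right),\qquad \mathcal Tv=v-\sum_lh_l\int v\,d\nu_l.\tag{4}$$

The sum is finite and the $h_l$ are $C^2$. The $\nu_l$ are finite signed measures, absolutely continuous apart from possible atoms at 0 and 1.

The usual fits are regular. For smooth $h$, integration by parts gives

$$\int h\,d\Delta=O(\|\Delta\|_\infty),\qquad\int h\Delta\,d\Delta=O(\|\Delta\|_\infty^2+N^{-1}).$$

Sample means can therefore be replaced by integrals within the accuracy of (4). The maximum likelihood estimate of $p$ is a smooth function of $\int x\,d\Delta=-\int\Delta\,dx$, so Taylor's formula gives (4).

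For least squares, take a smooth family $\Phi_\beta$ on a compact parameter set, with the true $\beta_0$ in the interior. Assume that the $L^2$ distance from $\Phi_\beta$ to $\Phi$ is at least $c|\beta-\beta_0|$. The fitted curve lies within $2\|\Delta\|_\infty$ of $\Phi$ in the sample norm, so the first estimate above gives $\hat\beta-\beta_0=O(\|\Delta\|_\infty)$. Linearizing the normal equations with both estimates then gives (4).

As $N\to\infty$, $\sqrt N\Delta$ tends to the Brownian bridge $X-\Phi X(1)$, where $X(x)=\int_0^x\sqrt q\,dW$ and $W$ is a Wiener process. The residual tends to a process of the form

$$Y=X-\sum_l\eta_lh_l,\qquad\eta_l=\int X\,d\nu_l,\tag{5}$$

where $X(1)$ is now counted among the $\eta_l$.

Sections 4 and 5 apply to every process (5), including the limit of the de-trended random walk of Nelson and Kang. We define $\Pi$, $R$, $F$, and $G$ from $Y$ as above, using the scalar product $\langle v_1,v_2\rangle=\int_0^1v_1v_2\,q\,dx$ and scanning all $f\ge f_0$ in $\Lambda$. The constants $C$ and $c$ may depend on $q$, the scan, and the fit.

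### 2.3. Gaussian Inequalities

The *cost* of an event is minus the logarithm of its probability. An event is *symmetric* if it is defined by upper bounds on seminorms of centered, jointly Gaussian variables. We use three known facts.

**G1.** The cost of a countable intersection of symmetric events is at most the sum of their costs. This is the Gaussian correlation inequality [*Royen*, 2014].

**G2.** If $K$ is symmetric and $\mathcal N$ is a centered variable of the same Gaussian family with variance $v$, then $P(K,\mathcal N\ge s)\le P(K)e^{-s^2/2v}$ for $s>0$. Indeed, weighting by $e^{\tau\mathcal N}$ translates the Gaussian law, and translation cannot increase the probability of $K$ [*Anderson*, 1955]. Thus $E[e^{\tau\mathcal N};K]\le e^{\tau^2v/2}P(K)$, and Markov's inequality applies.

**G3.** Translating a symmetric set of paths $X$ by a function $H$ with $H(0)=0$ increases its cost by at most $\frac12\int H'^2/q\,dx$ [see *Li and Shao*, 2001].

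We also need a consequence of G1. Say that a centered complex Gaussian process $\phi$, entire in $f$, has *size* $v$ at $n$ if $E|\phi^{(j)}(n)|^2\le v^2\,10^{2j}$ for all $j\ge0$. Then

$$-\ln P\Big(\sup_{[n,n+1]}|\phi|\le s\Big)\le C\varphi(s/v),\qquad\varphi(s)=\min(s^{-1/2},s^{-2}).\tag{6}$$

To see this, require the real and imaginary parts of each $\phi^{(j)}(n)$ to be at most $\frac12s\,20^je^{-20}$ in modulus. Taylor's series then gives $|\phi|\le s$. Confining a standard normal variable to $[-s,s]$ costs at most $C\varphi(s)$, so the total cost is at most $C\sum_j\varphi(c2^js/v)\le C\varphi(s/v)$.

## 3. Exact Law for Whole Numbers of Cycles

Take $p=1$, subtract the true straight line and the mean, and scan $f=1,2,\dots$ This is the shot noise problem of *Huang et al.* [2000a]. The variables

$$\gamma_j=\int_0^1e^{-2\pi ijx}\,dW,\qquad j\ge1,$$

are independent standard complex Gaussians, and integration by parts gives $\Pi(j)=|\gamma_j|^2/(2\pi^2j^2)$. By Parseval's identity, $R(j)=E_j/\sum_nE_n$, where the $E_j$ are independent exponentials with rates $j^2$. Their sum has the Laplace transform [*Watson*, 1961]

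$$\prod_{j\ge1}\Big(1+\frac s{j^2}\Big)^{-1}=\frac{\pi\sqrt s}{\sinh\pi\sqrt s}.\tag{7}$$

We adapt the inclusion-exclusion argument associated with the white noise test of *Fisher* [1929]. The indicator of $\{F=k,G>g\}$ is

$$\mathbf 1\{R(k)>g\}\prod_{j\ne k}\big(1-\mathbf 1\{E_j>E_k\}\big).$$

When $R(k)>g$, fewer than $1/g$ factors differ from 1, so we may expand and average term by term. The terms are indexed by finite sets $M\ni k$ with $|M|g<1$.

Put $n_M=\sum_{j\in M}j^2$. The variable $E_k$ is the smallest of those in $M$ with probability $k^2/n_M$. Given this, $E_k$ is exponential with rate $n_M$. By lack of memory, $\sum_jE_j=|M|E_k+\Sigma$, where $\Sigma$ is independent of $E_k$ and has the unconditional law of $\sum_{j\ne k}E_j$. The conditional probability of $R(k)>g$ is therefore $Ee^{-s_M\Sigma}$, with $s_M=gn_M/(1-|M|g)$. This expectation is (7) with the factor $j=k$ removed.

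For the law of $F$ alone, conditioning on $E_k$ gives

$$P(F=k)=\int_0^\infty\frac{k^2}{e^{k^2s}-1}\,\Psi(s)\,ds,\qquad\Psi(s)=\prod_{j\ge1}(1-e^{-j^2s}).\tag{8}$$

The function $1/\Psi$ generates the partitions of integers into squares. As $s\to0$ [*Wright*, 1934],

$$\Psi(s)\sim2\pi s^{-1/2}e^{-A_0/\sqrt s},\qquad A_0=\frac{\sqrt\pi}2\sum_{n\ge1}n^{-3/2}=2.315\ldots$$

Put $\ell=(A_0k/2)^{2/3}$ and $s=\ell v/k^2$. The exponent in (8) becomes $-\ell(v+2v^{-1/2})$. It has its unique maximum $-3\ell$ at $v=1$, with second derivative $-3\ell/2$. Laplace's method gives $2\pi k\sqrt\ell\,(4\pi/3\ell)^{1/2}e^{-3\ell}$. We have obtained the following.

**Result 1.** *In this setting, for $0<g<1$,*

$$P(F=k,G>g)=\sum_{M\ni k,\ |M|g<1}(-1)^{|M|-1}\,\frac{k^2+s_M}{n_M}\,\frac{\pi\sqrt{s_M}}{\sinh\pi\sqrt{s_M}}.\tag{9}$$

*For $g\ge1/2$ only one term remains:*

$$P(F=k,G>g)=(1+\lambda)\frac{\pi k\sqrt\lambda}{\sinh(\pi k\sqrt\lambda)},\qquad\lambda=\frac g{1-g}.\tag{10}$$

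*As $k\to\infty$,*

$$P(F=k)\sim\frac{4\pi^{3/2}}{\sqrt3}\,k\,e^{-\kappa_0k^{2/3}},\qquad\kappa_0=3(A_0/2)^{2/3}=3.307\ldots\tag{11}$$

Table 1 evaluates (10). One sinusoid explains more than half the variance in 59% of pure noise records. It does so with three or more cycles in only 0.3% of them.

**Table 1.** Values of $P(F=k,G>g)$ From (10)

| $g$ | $k=1$ | $k=2$ | $k=3$ |
|---|---|---|---|
| 0.5 | 0.544 | 0.0469 | $3.04\times10^{-3}$ |
| 0.8 | 0.117 | $4.38\times10^{-4}$ | $1.23\times10^{-6}$ |
| 0.9 | 0.0152 | $2.46\times10^{-6}$ | $2.97\times10^{-10}$ |

## 4. Frequency of the Highest Peak

We now allow any $q$, any residual (5), and any scan. The periodogram values are no longer independent.

### 4.1. Reduction to a Stationary Process

Write $e_f(x)=e^{-2\pi ifx}$, $\sigma^2=\int q^3dx$, and $w=q^3/\sigma^2$. Define

$$Z(f)=\int_0^1Ye_f\,q\,dx,\qquad V(f)=\frac{2\pi if}\sigma Z(f),\qquad S(f)=\frac\pi\sigma\sqrt{2\Pi(f)}.$$

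The amplitude $S(f)$ is a seminorm of $Y$ and is largest at $F$.

The Gram matrix of the cosine and sine has eigenvalues $(1\pm\rho)/2$, where $\rho=|\int qe_{2f}\,dx|$. For $f\ge f_0$, $\rho$ is $O(1/f)$ and bounded away from 1. Hence

$$S(f)=\frac{|V(f)|}f\,[1+O(1/f)],\tag{12}$$

with a nonrandom bound on the error. Integration by parts gives

$$V(f)=U(f)+b(f)+O(|\eta|/f),\tag{13}$$

where

$$U(f)=\int_0^1(\sqrt w\,e_f+r_f)\,dW,\qquad r_f(x)=\frac{\sqrt{q(x)}}\sigma\int_x^1q'e_f,$$

$$b(f)=\frac{q(0)Y(0)-q(1)Y(1)e^{-2\pi if}}\sigma .$$

The boundary term $b$ satisfies $|b|\le C|\eta|$. It does not decay with $f$, but it has period 1.

Let $d(f)=\int\sqrt w\,e_f\,dx$. The functions $x^j\sqrt w$ and $x^jq'$ have total variation bounded uniformly in $j$. The $j$th derivatives in $f$ of $d$ and $r_f$ are therefore at most $C(2\pi)^j/(1+|f|)$.

A Fourier expansion gives $\int\sqrt w\,e_f\,dW=\sum_{n\in\mathbb Z}d(f-n)\gamma_n$, with $\gamma_n=\int e_n\,dW$. Keep the $\gamma_n$ with $n\ge1$, replace the others by new independent standard complex Gaussians, and call the resulting sum $\zeta(f)$. By Parseval's identity, $\zeta$ is the stationary, circularly symmetric Gaussian process with

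$$E\,\zeta(f)\overline{\zeta(f')}=\int_0^1w\,e_{f-f'}\,dx.\tag{14}$$

At each integer $n\ge0$, the derivative bounds show that $\zeta$ has size $C$ and that $U-\zeta$ has size $C(n+1)^{-1/2}$.

For integer $T\ge1$, put

$$\psi_T(s)=-\frac1T\ln P\big(|\zeta|\le s\text{ on }\Lambda\cap[0,T)\big).$$

By G1, $T\psi_T$ is subadditive, so $\psi_T$ converges to $\psi=\inf_T\psi_T$. This limit is known as the ball exponent [*Feldheim et al.*, 2021]. By (6), $\psi_T\le\psi_1\le C\varphi$, which is integrable. Thus

$$A=\int_0^\infty\psi(s)\,ds=\lim_{T\to\infty}\int_0^\infty\psi_T(s)\,ds<\infty.\tag{15}$$

The number $A$ depends only on $q$ and $\Lambda$.

### 4.2. Probability That the Whole Spectrum Is Low

Let $K_L$ be the symmetric event that $S(f)\le1/L$ at every scanned frequency. We show that

$$-\ln P(K_L)=AL+o(L).\tag{16}$$

For independent sequences, formulas of this type appear in the work of *Aurzada* [2007]. The use of a correlation inequality to discard a dependent perturbation follows *Li* [1999].

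**4.2.1. Removal of the trend and boundary terms.** Fix $\delta>0$. Require $|\eta|\le L^{-2}$ and, on every interval $[n-1,n]$ with $n\ge1$,

$$|U-\zeta|\le\delta n/L,\qquad|\zeta|\le\delta n^2/L.$$

By G1 and (6), this symmetric event costs at most

$$C\ln L+C\sum_n\varphi(c\delta n^{3/2}/L)=O(L^{2/3}).$$

On it, (12) and (13) show that $S(f)$, $|V(f)|/f$, and $|\zeta(f)|/f$ differ by at most $C\delta/L$ for all $f\ge f_0$. By G1, intersecting with this event adds only $o(L)$ to the cost of any symmetric event.

Since $\delta$ is arbitrary, (16) for any one of these three amplitudes implies it for the other two. We prove it for the event $K_L'$ that $|\zeta(f)|\le f/L$ at all scanned $f$.

**4.2.2. Upper bound on the cost.** Divide the frequency axis into blocks $I_j=[jT,(j+1)T)$. The event $K_L'$ holds if $|\zeta|\le f_0/L$ on $I_0$ and $|\zeta|\le jT/L$ on $\Lambda\cap I_j$ for every $j\ge1$. Since $\psi_T$ is nonincreasing, the cost is at most

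$$CT\sqrt L+\sum_{j\ge1}T\psi_T(jT/L)\le o(L)+L\int_0^\infty\psi_T\,ds.$$

Dividing by $L$ and letting first $L$ and then $T$ tend to infinity gives the bound $A$.

**4.2.3. Lower bound on the cost.** On $I_j$, put $\zeta^T(f)=\sum_{n\in I_j}d(f-n)\gamma_n$. These processes are independent for different $j\ge1$.

At an integer $n\in I_j$, the squared size of $\zeta-\zeta^T$ is at most

$$\frac C{n-jT+1}+\frac C{(j+1)T-n}.$$

By (6) and G1, the event that $|\zeta-\zeta^T|\le\delta$ on $I_j$ therefore costs at most $C\delta^{-2}\ln T$ for $T\ge2$.

Fix $s_1>0$ and keep only the blocks $1\le j\le s_1L/T$. Use G1 to pass from $\zeta$ to $\zeta^T$ on all of them, raising the levels by $\delta$. The probability then factors by independence. Use G1 again within each block to return to $\zeta$, raising the levels by another $\delta$. Since $\psi_T\ge\psi$,

$$-\ln P(K_L')\ge\sum_{1\le j\le s_1L/T}\Big[T\psi\Big(\frac{(j+1)T}L+2\delta\Big)-2C\delta^{-2}\ln T\Big].$$

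After division by $L$, the right side tends to

$$\int_{2\delta}^{s_1+2\delta}\psi\,ds-\frac{2Cs_1\ln T}{\delta^2T}.$$

Let $T\to\infty$, and then $\delta\to0$ and $s_1\to\infty$. This proves (16).

**4.2.4. Size of the constant.** For a standard complex Gaussian, the cost of having modulus at most $s$ is $-\ln(1-e^{-s^2})$, whose integral is $A_0$. By G1, $A\le mA_0$ on the grid $\mathbb Z/m$.

For the continuous scan we use $Z$ itself. For any phase $\vartheta$, the function $\phi(f)=\mathrm{Re}[e^{i\vartheta+i\pi f}Z(f)]$ is bounded on the real line and extends to an entire function of exponential type at most $\pi$. Such functions satisfy $\phi'^2+\pi^2\phi^2\le\pi^2\sup\phi^2$ [*Boas*, 1954, chap. 11]. Thus $\arccos(\phi/\sup|\phi|)$ has slope at most $\pi$, and

$$\sup_{\mathbb R}|Z|\le\sqrt2\,\sup_{\mathbb Z/2}|Z|.$$

The function $|Z|$ is even, and bounding $Z(0)$ by $c/L$ costs $O(\ln L)$. Applying (16) to $|V|/f$ with $f_0=1/2$ gives $A\le2\sqrt2A_0$ for the continuous scan, and hence for every scan.

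Conversely, every $\Lambda$ contains $\mathbb Z$, and the sequence $\zeta(n)$ has spectral density $w$. By the Kolmogorov-Szegő formula, its one-step prediction variance is $\bar w=\exp\int_0^1\ln w\,dx$. Conditioning successively and applying Anderson's inequality gives $\psi(s)\ge-\ln(1-e^{-s^2/\bar w})$. Therefore

$$\sqrt{\bar w}\,A_0\le A\le2\sqrt2\,A_0.\tag{17}$$

### 4.3. Upper Bound on the Tail

Let $S^*=S(F)$, and let $\varepsilon_k\ge0$ be $o(k^{-2/3})$. For use in section 6, we bound the event

$$\mathcal A=\{S(f)\ge S^*-\varepsilon_k\text{ for some scanned }f>k\},$$

which contains $\{F>k\}$.

Fix $\xi>0$ and a small $\delta>0$, and put $L=\xi k^{2/3}$. Consider the part of $\mathcal A$ on which $(1-\delta)/L<S^*\le1/L$. There $K_L$ holds, and $|V(f)|\ge(1-\delta-o(1))f/L$ for some scanned $f>k$.

We may assume $\|Y\|\le k$, which fails with probability at most $Ce^{-ck^2}$. Then $|V|/f$ has Lipschitz constant $Ck$. We may thus restrict $f$ to a fixed net of scanned frequencies with $O(k^2)$ points per unit length. We may also replace $|V|$ by $\mathrm{Re}(e^{i\vartheta}V)$, with $\vartheta$ among $\lceil k\rceil$ equally spaced phases. Both changes are absorbed in the $o(1)$.

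A direct use of G2 would give the wrong constant, because $b$ contributes to the variance of $V$. We cancel $b$ by using its periodicity. Let $n=\lfloor\sqrt k\rfloor$, and let $\tilde V$ and $\tilde U$ be the averages of $V$ and $U$ over the $n$ points of $f+\mathbb Z$ in $[n,2n)$. These points are scanned, so on $K_L$ we have $|\tilde V|\le3n/L=o(f/L)$. By (13),

$$V(f)-\tilde V=U(f)-\tilde U+O(|\eta|/n).$$

Exponentials whose frequencies differ by nonzero integers are orthogonal, and $w$ is bounded, so $E|\tilde U|^2=O(1/n)$. Also $E|U(f)|^2\to1$ and $EU(f)^2\to0$. Hence $\mathrm{Re}[e^{i\vartheta}(V(f)-\tilde V)]$ has variance $\frac12+o(1)$, uniformly in $f>k$ and $\vartheta$.

By G2, each pair $(f,\vartheta)$ contributes at most

$$P(K_L)\exp\left[-(1-\delta-o(1))^2f^2/L^2\right].$$

Summing over the net adds only a power of $k$. By (16), this part of $\mathcal A$ costs at least

$$\left[A\xi+(1-\delta)^2\xi^{-2}-o(1)\right]k^{2/3}.$$

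Finitely many such parts cover the range $1/\xi_1<k^{2/3}S^*\le1/\xi_0$. Smaller values of $S^*$ cost $(A\xi_1+o(1))k^{2/3}$ by (16). The part of $\mathcal A$ with larger values costs at least $c\xi_0^{-2}k^{2/3}$, by the same net and the bound $E|V|^2\le C$. Both are negligible for large $\xi_1$ and small $\xi_0$. Letting $\delta\to0$, we find

$$\liminf_{k\to\infty}\frac{-\ln P(\mathcal A)}{k^{2/3}}\ge\min_{\xi>0}\,(A\xi+\xi^{-2})=3(A/2)^{2/3}.\tag{18}$$

### 4.4. Lower Bound on the Tail

We add a tapered sinusoid to a path whose spectrum is low. Let $k'=\lceil k+\sqrt k\rceil$. Let $\chi$ be smooth, with compact support in $(0,1)$ and $\int\chi q\,dx>0$. Put

$$H(x)=\sqrt2\,\chi(x)\sin2\pi k'x,\qquad J=\int_0^1\chi^2/q\,dx.$$

By G3, translating $X$ by $aH$ adds a cost of at most

$$2\pi^2k^2a^2[J+o(1)].\tag{19}$$

The residual changes by $a\tilde H$, where $\tilde H=H-\sum_lh_l\int H\,d\nu_l$. Since $H$ vanishes at both ends, the Riemann-Lebesgue lemma gives $\|\tilde H-H\|_\infty\to0$. Since also $k'-k\to\infty$, the function $\tilde H$ and its periodogram $\Pi_H$ satisfy

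$$\sqrt{\Pi_H(k')}\to\int\chi q\,dx,\qquad\sup_{f_0\le f\le k}\Pi_H(f)\to0,\qquad\|\tilde H\|^2\to\int\chi^2q\,dx.\tag{20}$$

Take $L=\xi k^{2/3}$. The symmetric event $K_L\cap\{S(k')\le\delta/L\}$ costs $AL+o(L)$, by (16), G1, and $ES(k')^2=O(k^{-2})$. Translate it by $aH$, with

$$a=\frac{(1+3\delta)\,\sigma}{\sqrt2\,\pi L\int\chi q\,dx}.$$

On the translated event, (20) gives

$$S(k')\ge\frac{1+2\delta-o(1)}L,\qquad S(f)\le\frac{1+o(1)}L\quad\text{for scanned }f\le k.$$

Thus $F>k$, with a margin of at least $\delta/L$. By (19), the cost is at most

$$\Big[A\xi+\frac{(1+3\delta)^2}{\xi^2}\,\frac{\sigma^2J}{(\int\chi q\,dx)^2}+o(1)\Big]k^{2/3}.$$

As $\chi\to q^2$ in $L^2$, both $J$ and $\int\chi q\,dx$ tend to $\sigma^2$. Letting $\delta\to0$ and optimizing $\xi$, we recover the constant in (18). Together with (17), this proves our second result.

**Result 2.** *For every residual (5) and every scan,*

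$$\lim_{k\to\infty}k^{-2/3}\ln P(F>k)=-\kappa,\qquad\kappa=3(A/2)^{2/3},$$

*with $A$ given by (15). The constant does not depend on the fit or on $f_0$, and $\bar w^{1/3}\kappa_0\le\kappa\le2\kappa_0$. For $\Lambda=\mathbb Z$ one has $\kappa\le\kappa_0$, with equality when $p=1$.*

For Omori's law, $\bar w=(3\theta/2)/\sinh(3\theta/2)$. In particular, $3.30<\kappa<6.62$ for every scan when $p=1$. On whole numbers of cycles, no exponent gives a faster decay rate than $p=1$. This supports the prediction of *Huang et al.* [2000a] that departures from $p=1$ favor higher frequencies.

## 5. Frequency and Height Together

Fix $0<g<1$. The function

$$\Gamma(\lambda)=\int_0^1\frac{\lambda q^3}{1+\lambda q^2}\,dx\tag{21}$$

increases continuously from 0 to 1. Let $\lambda(g)$ be its inverse.

### 5.1. Upper Bound

Let $Q$ be the covariance operator of $Y$. In the variable $\Phi(x)$, the process $X$ is a standard Brownian motion, with eigenvalues $[\pi(n-\frac12)]^{-2}$. The operator $Q$ differs from the covariance of $X$ by finite rank, so by interlacing its eigenvalues satisfy $\mu_n\sim(\pi n)^{-2}$. As $\tau\to\infty$,

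$$\ln\det(1+\tau Q)\sim\int_0^\infty\ln\Big(1+\frac\tau{\pi^2n^2}\Big)dn=\sqrt\tau.\tag{22}$$

Since $Ee^{-\tau\|Y\|^2/2}=\det(1+\tau Q)^{-1/2}$, de Bruijn's Tauberian theorem [see *Li and Shao*, 2001] converts (22) into

$$-\ln P(\|Y\|^2\le\varepsilon)\sim\frac1{8\varepsilon},\qquad\varepsilon\to0.\tag{23}$$

Choose $g'<g$ and $\lambda<\lambda(g')$, and write $v(x)=\sqrt2\cos(2\pi fx-\vartheta)$. The ratio $\langle Y,v\rangle/\|Y\|$ is Lipschitz in $(f,\vartheta)$ with a nonrandom constant. For large $k$, if $R(f)>g$ at some $f>k$, it follows from (12) that $\langle Y,v\rangle^2>g'\|Y\|^2$ at some point, with $f\ge k$, of a fixed lattice in $(f,\vartheta)$.

Put $\tau=\lambda(2\pi f)^2$. Markov's inequality and a Gaussian integration give

$$P\big(\langle Y,v\rangle^2>g'\|Y\|^2\big)\le E\exp\Big[\frac\tau2\Big(\frac{\langle Y,v\rangle^2}{g'}-\|Y\|^2\Big)\Big]=\frac{\det(1+\tau Q)^{-1/2}}{\sqrt{1-\Theta/g'}},\tag{24}$$

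provided that $\Theta=\langle v,\tau Q(1+\tau Q)^{-1}v\rangle$ is smaller than $g'$.

To check this condition, note that for every function $v_1$,

$$\Theta\le\tau\,\mathrm{Var}\langle Y,v_1\rangle+\|v-v_1\|^2,$$

as one sees by minimizing the right side in the eigenbasis of $Q$. Take $v_1=\chi v$, with $\chi$ smooth and compactly supported in $(0,1)$. Integration by parts gives $\langle h_l,\chi v\rangle=O(f^{-2})$ and

$$\int_x^1\chi vq=-\frac{\sqrt2\,\chi(x)q(x)\sin(2\pi fx-\vartheta)}{2\pi f}+O(f^{-2}).$$

Hence $\mathrm{Var}\langle Y,\chi v\rangle=(2\pi f)^{-2}[\int\chi^2q^3dx+o(1)]$, and

$$\Theta\le\int_0^1\left[\lambda\chi^2q^3+(1-\chi)^2q\right]dx+o(1),$$

uniformly in $\vartheta$. As $\chi\to(1+\lambda q^2)^{-1}$ in $L^2$, the integral tends to $\Gamma(\lambda)<g'$.

The denominator in (24) thus stays away from zero for large $f$. By (22), the bound is $\exp[-(1+o(1))\pi f\sqrt\lambda]$. Summing over the lattice and letting $\lambda\to\lambda(g)$, we obtain

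$$P\big(R(f)>g\text{ for some }f>k\big)\le\exp\left[-(1+o(1))\pi k\sqrt{\lambda(g)}\right].\tag{25}$$

### 5.2. Lower Bound

Now choose $g'\in(g,1)$ and $\lambda=\lambda(g')$. Use the function $H$ of section 4.4, and put

$$D=\frac1{g'}\Big(\int\chi q\,dx\Big)^2-\int\chi^2q\,dx.$$

For $\chi=q^2/(1+\lambda q^2)$, equation (21) gives

$$\int\chi q\,dx=\frac{g'}\lambda,\qquad\int\chi^2q\,dx+\frac J\lambda=\frac{g'}{\lambda^2},$$

so that $D=J/\lambda$. We can therefore choose a compactly supported $\chi$ with $D>0$ and $J/D$ as close to $\lambda$ as we wish.

Set $a^2=(4\pi k\sqrt{JD})^{-1}$ and $L=k^{3/4}$. Translate by $aH$ the symmetric event

$$\{\|Y\|^2\le a^2D\}\cap\{|\langle Y,\tilde H\rangle|\le1/L\}\cap K_L.$$

Since $1/L=o(a)$, equation (20) shows that on the translated event

$$\Pi(k')=a^2\Big[\Big(\int\chi q\,dx\Big)^2+o(1)\Big],\qquad\|Y\|^2\le a^2\Big[\int\chi^2q\,dx+D+o(1)\Big],$$

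while $\Pi(f)=o(a^2)$ uniformly over scanned $f\le k$. Hence $F>k$ and $G\ge g'-o(1)>g$.

By G1, (16), (19), and (23), the cost is at most

$$\frac1{8a^2D}+2\pi^2k^2a^2J+o(k)=\pi k\sqrt{J/D}+o(k).$$

This matches (25) as $J/D\to\lambda$ and $g'\to g$. Finally, for the density (3), the substitution $dx=dq/(\theta q)$ evaluates (21).

**Result 3.** *For every residual (5), every scan, and $0<g<1$,*

$$\lim_{k\to\infty}k^{-1}\ln P(F>k,\ G>g)=-\pi\sqrt\lambda,\qquad\Gamma(\lambda)=g.$$

*The rate depends neither on the fit nor on the scan. For Omori's law, with $\theta=(1-p)\ln(t_u/t_0)$, the equation for $\lambda$ is*

$$1-g=\frac1{\theta\sqrt\lambda}\arctan\frac{\theta\sqrt\lambda}{1+\lambda\theta^2/[4\sinh^2(\theta/2)]}.\tag{26}$$

As $\theta\to0$, equation (26) gives $\lambda=g/(1-g)$. This agrees with the exact formula (10), which was derived independently.

## 6. Finite Catalogs

Convergence in law does not control probabilities that tend to zero. We therefore compare the actual periodogram, evaluated at the event times after a regular fit, with that of $Y$ outside an event of much smaller probability.

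*Komlós et al.* [1975] construct a Brownian bridge $B$ such that, for all $z>0$,

$$P\big(\|\sqrt N\Delta-B\circ\Phi\|_\infty>(C\ln N+z)/\sqrt N\big)\le Ce^{-cz}.$$

Take $Y=\mathcal T(B\circ\Phi)$, and let $\ln^2N\le z=o(\sqrt N)$. Outside an event of probability $Ce^{-z}$, the following three statements hold.

1. We have $\|B\|_\infty\le C\sqrt z$ and $\|y-Y\|_\infty\le Cz/\sqrt N$. This follows from the Gaussian tail of $\|B\|_\infty$, the coupling, and (4).

2. On each dyadic interval of length $2^{-j}\ge1/(2N)$, the process $Y$ varies by at most $C\sqrt{z2^{-j}}$. This follows from the reflection principle and a union bound over $O(N)$ intervals.

3. For these $j$, for all $0\le f\le N$, and for every real $v$ that is constant on the intervals of length $2^{-j}$ and satisfies $|v|\le1$,
$$\Big|\int ve_f\,d\Delta\Big|\le C\sqrt{(2^j+z)/N}.$$
To obtain this, apply Hoeffding's inequality to the $2^{2^j}$ patterns $v=\pm1$ and to a frequency grid of mesh $1/N$. Then extend by convexity in $v$ and by Lipschitz continuity in $f$.

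By statement 2, $Y$ is a sum of dyadic step functions of heights at most $C\sqrt{z2^{-j}}$, plus a remainder $O(\sqrt{z/N})$. Statement 3 gives

$$\Big|\int Ye_f\,d\Delta\Big|\le\frac{C\sqrt z}{\sqrt N}\sum_j\big(1+\sqrt{z2^{-j}}\big)\le\frac{Cz}{\sqrt N}.$$

Statement 3 with $j=0$ also shows that the sample and limiting Gram matrices differ by $O(\sqrt{z/N})$. Together with statement 1, this yields

$$\sup_{f_0\le f\le N/2}\big|\sqrt{\Pi_N(f)}-\sqrt{\Pi(f)}\big|\le Cz/\sqrt N.\tag{27}$$

Suppose $k=o(N^{3/8})$. We can choose $z\ge\ln^2N$ with $k^{2/3}\ll z\ll\sqrt N\,k^{-2/3}$. The exceptional event is then negligible on the scale of (1), and the error in (27) is $o(k^{-2/3})$. This error is covered by the tolerance $\varepsilon_k$ of section 4.3 and by the margin of section 4.4.

Suppose next that $k=o(N^{1/3})$, and choose $z\ge\ln^2N$ with $k\ll z\ll N^{1/3}$. The error in (27) is now $o(k^{-1/2})$. To compare the norms, use dyadic intervals of length about $N^{-2/3}$. By the binomial Chernoff bound, each contains $1+o(1)$ times its expected number of events, outside another event of probability $Ce^{-z}$. By statement 2, $Y$ varies by $o(k^{-1/2})$ on each. Hence

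$$\|y\|_N=(1+o(1))\|Y\|+o(k^{-1/2}).\tag{28}$$

The errors in (27) and (28) do not affect the event constructed in section 5.2, where $a$ is of order $k^{-1/2}$. For the upper bound, (23) allows us to discard $\{\|Y\|^2\le\varepsilon/k\}$ for a small fixed $\varepsilon$. Elsewhere, $R_N(f)>g$ implies $R(f)>g-o(1)$, and (25) applies by continuity of $\lambda(g)$.

Lastly, take $z=\ln^2N$. Then (27) and (28) give uniform convergence of $R_N$ to $R$ in probability. In section 3, $R$ tends to zero at infinity and almost surely has a unique maximum.

**Result 4.** *For a regular fit, let $N\to\infty$ and $k\to\infty$. Then (1) holds for $F_N$ if $k=o(N^{3/8})$, and (2) holds for $(F_N,G_N)$ if $k=o(N^{1/3})$. In the setting of section 3, $(F_N,G_N)$ converges in law to the distribution (9).*

## 7. Discussion

These results confirm the artifact of *Huang et al.* [2000a] and correct their description of its statistics. In the setting of section 3, $G_N$ has a positive limit, so the Lomb peak grows in proportion to $N$. The white noise false alarm formula then declares pure noise significant with probability tending to 1. This is consistent with the rate of 99.4% that they reported.

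The artifact is, however, far more confined to low frequencies than an $\omega^{-2}$ law implies. That law describes the mean power at a given frequency. The position of the maximum has the stretched exponential tail (1), and all its moments are finite. The leading term of (11) is about $10^{-3}$ at six cycles and $3\times10^{-5}$ at ten. A set of 1000 synthetic catalogs therefore explores only a short part of the tail.

Height supplies further information. Requiring the peak to explain a fixed fraction of the variance changes the decay from stretched exponential to exponential. The rate (26) involves only that fraction and the product $(1-p)\ln(t_u/t_0)$. To this order, the evidence carried by a strong oscillation with many cycles is unaffected by the choice of de-trending or by oversampling.

Several limits should be kept in mind. Results 2 and 3 are logarithmic asymptotics, so at small $k$ only Result 1 supplies numerical significance levels. We have not located the most probable frequency of a continuous scan. The constant $\kappa$ is explicit for $p=1$ and whole numbers of cycles; otherwise it is characterized by (15) and bounded by (17). Our null hypothesis has independent event times and a fixed time origin. Secondary aftershocks, a fitted critical time, and the moving-window likelihood estimator of Huang et al. would each require a separate analysis.
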